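\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\PAR}{PAR}
\DeclareMathOperator{\nl}{nl}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Peak-to-average power ratios]
{Peak-to-average power ratios under local unitary transforms: lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The peak-to-average power ratio with respect to the transforms
  $\{I,H,N\}^n$ is known to tend to infinity with $n$ for quadratic Boolean
  functions. It is shown that this ratio is at least
  $\frac1{12}(\log_2n)^{0.107}$ for every non-zero complex function of $n$
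  binary variables, and in particular for Boolean functions of any degree. Thus
  no sequence of pure $n$-qubit states is flat up to a constant factor in all
  local Pauli bases. Furthermore, it is shown that a set of $2\times2$ unitary
  kernels containing the identity admits unimodular functions of bounded ratio
  if and only if the axes of the kernels lie on a great circle of the sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Spectra of Boolean functions with respect to tensor products of the three
kernels
\begin{equation*}
  I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
  H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
  N=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}
\end{equation*}
were studied by Riera and Parker \cite{RP06} and by Danielsen and Parker
\cite{DP05} (cf.~\cite{PR02}) in order to strengthen the classical notion of
nonlinearity. Such a spectrum records the correlations of all restrictions of
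the function with affine functions modulo $4$. It also has a physical meaning.
If the function is read as a state of $n$ qubits, then its spectrum consists of
the amplitudes of all outcomes of all local Pauli measurements. In both
interpretations one looks for functions whose spectrum has no high peaks.

The setting is the following. Let $Q_n=\{0,1\}^n$, and write
\begin{equation*}
  \|f\|^2=2^{-n}\sum_{\mathbf x\in Q_n}|f(\mathbf x)|^2
\end{equation*}
for $f:Q_n\to\mathbb C$. A Boolean function $p$ is identified with $f=(-1)^p$.
Let $\cT$ be a set of unitary $2\times2$ matrices (``kernels''), with rows and
columns indexed by $\{0,1\}$. The set $\cT^n$ consists of the products
$U=U_1\otimes\cdots\otimes U_n$ with $U_j\in\cT$, which act by
\begin{equation}\label{eq:transform}
  (Uf)(\mathbf k)=\sum_{\mathbf x\in Q_n}f(\mathbf x)\prod_{j=1}^nU_j(k_j,x_j).
\end{equation}
The \emph{peak-to-average power ratio} of $f\neq0$ is
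\begin{equation*}
  \PAR_\cT(f)=\sup_{U\in\cT^n}\max_{\mathbf k\in Q_n}
  \frac{|(Uf)(\mathbf k)|^2}{\|f\|^2}.
\end{equation*}
We write $\PAR_{IHN}$ if $\cT=\{I,H,N\}$, and similarly for other sets.
Parseval's identity gives $\PAR_\cT(f)\geq1$. The question is whether this
trivial bound can be attained up to a factor independent of $n$.

For one or two of the three kernels the answer is classical. The Boolean
functions with $\PAR_H=1$ are the bent functions of Rothaus \cite{Ro76}. The
function $x_1x_2+x_2x_3+\cdots+x_{n-1}x_n$, which generates the Rudin--Shapiro
sequence \cite{Ru59}, satisfies $\PAR_{HN}\leq2$. Many functions of higher
degree with bounded $\PAR_{HN}$ come from a construction of Parker and
Tellambura, which is described in \cite{DP05}.

For all three kernels a perfectly flat spectrum is impossible, and the best
results concern \emph{quadratic} functions. Danielsen and Parker \cite{DP05}
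proved that in this case $\PAR_{IHN}=2^\lambda$, where $\lambda$ is the largest
size of an independent set in the orbit of the associated graph under local
complementation. From Ramsey's theorem for graphs they deduced that $\lambda$
tends to infinity with $n$; their estimate gives
$\PAR_{IHN}\geq\frac12\sqrt n$. They then turned to the construction of
functions of higher degree with low ratio. Their lower bound does not apply to
such functions, and it leaves open whether the ratio can remain bounded. We know
of no earlier lower bound which tends to infinity for all Boolean functions.

We show that the ratio cannot remain bounded, even if arbitrary complex values
are allowed (Theorem~\ref{thm:main}). For functions of constant modulus we also
determine all sets of kernels containing $I$ for which this happens
(Theorems~\ref{thm:coplanar} and~\ref{thm:spanning}). The exact order of growth
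is not determined here, see Remark~\ref{rem:gap}.

\section{Flat spectra and the sphere}\label{sec:sphere}
In this section $\cT$ is an arbitrary, possibly infinite, set of kernels with
$I\in\cT$. A function $f$ is called \emph{unimodular} if $|f(\mathbf x)|=1$ for
all $\mathbf x$. The number of ones in $\mathbf x\in Q_n$ is denoted by
$|\mathbf x|$. It is convenient to work with the numerator of the ratio.

\begin{definition}[Peak]\label{def:peak}
  The \emph{peak} of $f:Q_n\to\mathbb C$ is
  \begin{equation*}
    M_\cT(f):=\sup_{U\in\cT^n}\max_{\mathbf k\in Q_n}|(Uf)(\mathbf k)|.
  \end{equation*}
\end{definition}

Thus $\PAR_\cT(f)=M_\cT(f)^2/\|f\|^2$. The peak is a norm, and it is invariant
under permutations of the variables. If $g$ arises from $f$ by fixing some of
the variables, then
\begin{equation}\label{eq:restriction}
  M_\cT(g)\leq M_\cT(f),
\end{equation}
as one sees by taking $U_j=I$ for the fixed variables in \eqref{eq:transform}.

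Let
\begin{equation*}
  \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
  \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
  \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\end{equation*}
be the Pauli matrices. For every kernel $U$ the matrix $U^*\sigma_3U$ is
Hermitian with eigenvalues $\pm1$, which justifies the following definition.

\begin{definition}[Axis]\label{def:axis}
  The \emph{axis} of a kernel $U$ is the point $\mathbf a(U)=(a_1,a_2,a_3)$ of
  the unit sphere $\mathbb S^2$ given by
  $U^*\sigma_3U=a_1\sigma_1+a_2\sigma_2+a_3\sigma_3$.
\end{definition}

The axes of $I$, $H$, and $N$ are $(0,0,1)$, $(1,0,0)$, and $(0,-1,0)$.

For $v\in\mathbb C^2$ with $|v_0|^2+|v_1|^2=2$ put
$\mathbf b(v)=\frac12(v^*\sigma_1v,v^*\sigma_2v,v^*\sigma_3v)$. This is the
usual Bloch vector of $v/\sqrt2$. It lies on $\mathbb S^2$, and every point of
$\mathbb S^2$ arises in this way. By Definition~\ref{def:axis} we have
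\begin{equation*}
  |(Uv)_0|^2-|(Uv)_1|^2=2\langle\mathbf a(U),\mathbf b(v)\rangle,\qquad
  |(Uv)_0|^2+|(Uv)_1|^2=2,
\end{equation*}
and therefore
\begin{equation}\label{eq:flat}
  |(Uv)_0|=|(Uv)_1|=1
  \quad\Longleftrightarrow\quad
  \langle\mathbf a(U),\mathbf b(v)\rangle=0.
\end{equation}

\subsection{Axes on a great circle}\label{sec:coplanar}
\begin{theorem}\label{thm:coplanar}
  Assume that $I\in\cT$ and that the axes of the kernels in $\cT$ lie on a great
  circle. Then for every $n$ there is a unimodular function $f$ on $Q_n$ with
  $\PAR_\cT(f)=1$.
\end{theorem}
\begin{proof}
  Choose $v$ such that $\mathbf b(v)$ is a pole of the great circle, and let
  $f=v\otimes\cdots\otimes v$. By \eqref{eq:flat} all values of $Uf$ have
  modulus one for every $U\in\cT^n$. This includes the values of $f$ itself.
\end{proof}

\subsection{Axes not on a great circle}\label{sec:spanning}
In the remaining case a single variable already admits no flat spectrum. This
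alone says nothing about large $n$, since the ratio of a function which is not a
product can be much smaller than that of any product. Nevertheless, the
following holds.

\begin{theorem}\label{thm:spanning}
  Assume that $I\in\cT$ and that the axes of the kernels in $\cT$ do not lie on
  a great circle. Then
  \begin{equation*}
    \lim_{n\to\infty}\,\inf\bigl\{\PAR_\cT(f)\mid
    f:Q_n\to\mathbb C\text{ unimodular}\bigr\}=\infty.
  \end{equation*}
\end{theorem}

For the proof we encode the rows of the kernels by the polynomials
\begin{equation*}
  \ell_{U,k}(z)=U(k,0)+U(k,1)z,\qquad U\in\cT,\quad k\in\{0,1\}.
\end{equation*}
Let $\cL$ be the set of these polynomials. It contains $1$ and $z$, because
$I\in\cT$. For $p\in\mathbb C[z]$ we define
\begin{equation*}
  \|p\|_\cT:=\inf\Bigl\{\sum_\nu|c_\nu|\Bigm| p=\sum_\nu c_\nu q_\nu,\
  \text{each $q_\nu$ a product of elements of }\cL\Bigr\},
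\end{equation*}
where the sums and products are finite.

\begin{lemma}\label{lem:gelfand}
  Under the assumptions of Theorem~\ref{thm:spanning} we have
  $\|z^r\|_\cT\to0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
  The functional $\|\cdot\|_\cT$ is a submultiplicative seminorm, and
  $\|\ell\|_\cT\leq1$ for $\ell\in\cL$. Since $|\ell(0)|\leq1$ for $\ell\in\cL$,
  we have $\|p\|_\cT\geq|p(0)|$, and hence $\|1\|_\cT=1$. Dividing
  $\mathbb C[z]$ by the ideal of polynomials of seminorm zero and completing, we
  obtain a commutative Banach algebra with unit. By Gelfand's spectral radius
  formula and the description of the spectrum by complex homomorphisms (see
  \cite[Chapters~10 and~11]{Ru91}), there is a homomorphism $\chi$ of this
  algebra onto $\mathbb C$ such that $\zeta=\chi(z)$ satisfies
  \begin{equation*}
    |\zeta|=\lim_{r\to\infty}\|z^r\|_\cT^{1/r}.
  \end{equation*}
  Such a homomorphism has norm one, so that
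  \begin{equation}\label{eq:character}
    |\ell(\zeta)|=|\chi(\ell)|\leq1\qquad\text{for all }\ell\in\cL.
  \end{equation}
  In particular $|\zeta|\leq1$. Suppose that $|\zeta|=1$, and let
  $v=(1,\zeta)^T$. For $U\in\cT$ the two entries $(Uv)_k=\ell_{U,k}(\zeta)$ have
  squared moduli adding up to $2$. By \eqref{eq:character} both have modulus
  one. Then \eqref{eq:flat} shows that all axes are orthogonal to
  $\mathbf b(v)$, contrary to the assumption. Thus $|\zeta|<1$.
\end{proof}

The next lemma turns a bound for the seminorm into a bound for averages of an
arbitrary function over one layer of the cube.

\begin{lemma}\label{lem:layer}
  Let $r\geq1$ and $\eps>\|z^r\|_\cT$. Then there is an integer $a\geq r$ such
  that
  \begin{equation*}
    \Bigl|\binom ar^{-1}\sum_{|\mathbf y|=r}g(\mathbf y)\Bigr|
    \leq\eps\,M_\cT(g)\qquad\text{for all }g:Q_a\to\mathbb C.
  \end{equation*}
\end{lemma}
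\begin{proof}
  Write $z^r=\sum_\nu c_\nu q_\nu$ with $\sum_\nu|c_\nu|\leq\eps$. Since
  $1\in\cL$, we may assume that every $q_\nu$ has the same number $a\geq r$ of
  factors from $\cL$. Given $g$, let $\widetilde g$ be its average over all
  permutations of the $a$ variables. Then $M_\cT(\widetilde g)\leq M_\cT(g)$,
  and $\widetilde g(\mathbf y)=m_{|\mathbf y|}$, where $m_w$ is the mean of $g$
  over the points with $w$ ones. Define a linear functional $L$ on the
  polynomials of degree at most $a$ by $L(z^w)=m_w$. Expanding the product and
  comparing with \eqref{eq:transform} gives
  \begin{equation*}
    L\Bigl(\prod_{j=1}^a\ell_{U_j,k_j}\Bigr)
    =\sum_{\mathbf y\in Q_a}m_{|\mathbf y|}\prod_{j=1}^aU_j(k_j,y_j)
    =(U\widetilde g)(\mathbf k).
  \end{equation*}
  Hence $|L(q_\nu)|\leq M_\cT(g)$ for every $\nu$, and
  $|m_r|=|L(z^r)|\leq\eps M_\cT(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
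  Let $\eps>0$. By Lemma~\ref{lem:gelfand} there is an $r\geq1$ with
  $\|z^r\|_\cT<\eps$. Take $a$ from Lemma~\ref{lem:layer}. Let $f$ be unimodular
  on $Q_n$. To every $r$-element subset of $\{1,\ldots,n\}$, with indicator
  vector $\mathbf x$, we assign a colour $\omega\in\{\pm1,\pm i\}$ such that
  \begin{equation*}
    \re\bigl(\overline\omega f(\mathbf x)\bigr)\geq\frac1{\sqrt2}.
  \end{equation*}
  By Ramsey's theorem \cite{Ra30}, if $n$ exceeds a bound depending only on $r$
  and $a$, there is a set of $a$ indices whose $r$-element subsets all have the
  same colour. Let $g$ be the function of these $a$ variables obtained from $f$
  by setting the other variables to zero. Its mean over $|\mathbf y|=r$ has
  modulus at least $1/\sqrt2$. Lemma~\ref{lem:layer} and
  \eqref{eq:restriction} yield $1/\sqrt2\leq\eps M_\cT(f)$. Since $\|f\|=1$,
  this is $\PAR_\cT(f)\geq1/(2\eps^2)$.
\end{proof}

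\begin{remark}\label{rem:ramsey}
  The idea of applying Ramsey's theorem to this problem is due to Danielsen and
  Parker \cite{DP05}, who used it for the graph of a quadratic function. The
  proof above needs hypergraphs of growing uniformity and therefore gives an
  extremely slow rate. It also needs all values of $f$ to be large, whereas a
  general function of bounded ratio is only known to be large on a set of
  positive density. Density cannot simply replace the colouring: a positive
  proportion of a layer of the cube may avoid complete configurations of the
  kind used here (see \cite{EIL24}). Both difficulties are overcome in the next
  section for the kernels $I$, $H$, and $N$.
\end{remark}

\section{Peaks of $\{I,H,N\}^n$ spectra}\label{sec:IHN}
From now on $\cT=\{I,H,N\}$, and we write $M(f)$ for the peak. The rows of $H$
and $N$ are the four vectors
\begin{equation}\label{eq:rows}
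  \frac1{\sqrt2}(1,\omega),\qquad\omega\in\Omega:=\{1,i,-1,-i\}.
\end{equation}
We set
\begin{equation*}
  \alpha:=\frac{\log(9/8)}{\log3}=0.1072\ldots.
\end{equation*}
Our main result makes no assumption on the values of the function.

\begin{theorem}\label{thm:main}
  Every non-zero function $f:Q_n\to\mathbb C$, $n\geq2$, satisfies
  \begin{equation*}
    \PAR_{IHN}(f)\geq\frac1{12}(\log_2n)^\alpha.
  \end{equation*}
\end{theorem}

The \emph{generalised nonlinearity} of a Boolean function $p$ is defined by (see
\cite{DP05})
\begin{equation*}
  \nl(p)=2^{\frac n2-1}\Bigl(2^{\frac n2}-\sqrt{\PAR_{IHN}((-1)^p)}\Bigr).
\end{equation*}
In the quantum interpretation, a unit vector $\psi\in\mathbb C^{Q_n}$ has
$\|\psi\|^2=2^{-n}$, and $(U\psi)(\mathbf k)$ is the scalar product of $\psi$
with a tensor product of unit eigenvectors of the matrices $U_j^*\sigma_3U_j$.
Up to sign, these are Pauli matrices. Theorem~\ref{thm:main} therefore has the
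following two consequences.

\begin{corollary}
  Every Boolean function $p$ of $n\geq2$ variables satisfies
  \begin{equation*}
    \nl(p)\leq2^{n-1}-\frac17\,2^{\frac n2}(\log_2n)^{\frac\alpha2}.
  \end{equation*}
\end{corollary}

\begin{corollary}
  For every pure state of $n\geq2$ qubits one can choose one Pauli measurement
  for each qubit such that some outcome has probability at least
  $\frac1{12}(\log_2n)^\alpha\,2^{-n}$.
\end{corollary}

In place of complete layers we use configurations which occur in every dense
subset of the cube. Let $\mathbf e_1,\ldots,\mathbf e_n$ be the unit vectors in
$Q_n$, and let $\oplus$ denote addition modulo $2$. A \emph{box of order} $m$ is
a set of $3^m$ points of the form
\begin{equation}\label{eq:box}
  B=\bigl\{\mathbf x\oplus\mathbf e_{u(1,t_1)}\oplus\cdots\oplus
  \mathbf e_{u(m,t_m)}\bigm|t_1,\ldots,t_m\in\{1,2,3\}\bigr\},
\end{equation}
where $\mathbf x\in Q_n$ and the $3m$ indices $u(j,t)\in\{1,\ldots,n\}$ are
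distinct. The mean of a function over a box is exponentially smaller than its
peak.

\begin{lemma}\label{lem:mean}
  For every box $B\subset Q_n$ of order $m$ and every $f:Q_n\to\mathbb C$ we
  have
  \begin{equation}\label{eq:mean}
    \Bigl|3^{-m}\sum_{\mathbf y\in B}f(\mathbf y)\Bigr|
    \leq\Bigl(\frac89\Bigr)^{\frac m2}M(f).
  \end{equation}
\end{lemma}
\begin{proof}
  Let $C$ be the set of points which agree with $\mathbf x$ outside the $3m$
  indices in \eqref{eq:box}. For $\mathbf y\in C$ let
  $w_j(\mathbf y)\in\{0,1,2,3\}$ be the number of indices among $u(j,1)$,
  $u(j,2)$, $u(j,3)$ at which $\mathbf y$ differs from $\mathbf x$. Then $B$
  consists of the points of $C$ with $w_1=\cdots=w_m=1$. For $0\leq w\leq3$ the
  mean of $\omega^{w-1}$ over $\omega\in\Omega$ is $1$ if $w=1$ and $0$
  otherwise. Hence
  \begin{equation}\label{eq:average}
    \sum_{\mathbf y\in B}f(\mathbf y)=
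    4^{-m}\sum_{\omega_1,\ldots,\omega_m\in\Omega}
    \overline{\omega_1\cdots\omega_m}
    \sum_{\mathbf y\in C}f(\mathbf y)\prod_{j=1}^m\omega_j^{w_j(\mathbf y)}.
  \end{equation}
  In the inner sum the coefficient of $f(\mathbf y)$, extended by zero outside
  $C$, is a product of functions of the single coordinates of $\mathbf y$. For
  an index not occurring in \eqref{eq:box} the factor is a row of $I$. For the
  index $u(j,t)$ it is $(1,\omega_j)$ if $x_{u(j,t)}=0$, and
  $(\omega_j,1)=\omega_j(1,\overline{\omega_j})$ if $x_{u(j,t)}=1$. By
  \eqref{eq:rows} this is a row of $H$ or $N$ multiplied by a number of modulus
  $\sqrt2$. So the inner sum has modulus at most $2^{3m/2}M(f)$. By
  \eqref{eq:average} the same bound holds for the sum over $B$, and division by
  $3^m$ gives \eqref{eq:mean}.
\end{proof}

\begin{remark}
  In the notation of Section~\ref{sec:spanning}, the lemma rests on the identity
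  \begin{equation*}
    3z=\frac14\sum_{\omega\in\Omega}\overline\omega\,(1+\omega z)^3,
  \end{equation*}
  which shows that already $\|z\|_\cT\leq\sqrt8/3<1$. The constant in
  \eqref{eq:mean} is best possible. Indeed, let $f$ be the indicator function of
  $\{\mathbf e_1,\mathbf e_2,\mathbf e_3\}\subset Q_3$, which up to
  normalisation is the $W$ state of \cite{DVC00}. If exactly $a$ of the three
  kernels differ from $I$, then a spectral coefficient is a sum of at most
  $\max(a,1)$ terms of modulus $2^{-a/2}$. Thus $M(f)=3/\sqrt8$, and the tensor
  powers of $f$ give equality in \eqref{eq:mean}.
\end{remark}

Boxes are supplied by a version of the theorem of Erd\H os on complete partite
hypergraphs \cite{Er64}. We include the standard convexity proof in the form
needed here.

\begin{lemma}\label{lem:box}
  Let $1\leq m\leq n$, and let $A\subseteq Q_n$ have density
  $\delta=2^{-n}\#A$. If
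  \begin{equation}\label{eq:density}
    \delta^{3^m}>\frac{3m}{\lfloor n/m\rfloor},
  \end{equation}
  then $A$ contains a box of order $m$.
\end{lemma}
\begin{proof}
  Fix disjoint sets $J_1,\ldots,J_m\subseteq\{1,\ldots,n\}$ of size
  $\lfloor n/m\rfloor$. Choose $\mathbf x\in Q_n$ and $u(j,t)\in J_j$, for
  $1\leq j\leq m$ and $1\leq t\leq3$, uniformly and independently. For
  $0\leq l\leq m$ let $P_l$ be the probability of the event that
  \begin{equation*}
    \mathbf x\oplus\bigoplus_{j\leq l}\mathbf e_{u(j,t_j)}\oplus
    \bigoplus_{j>l}\mathbf e_{u(j,1)}\in A
    \qquad\text{for all }t_1,\ldots,t_l\in\{1,2,3\}.
  \end{equation*}
  Since $\mathbf x$ is uniformly distributed, $P_0=\delta$. For $l<m$ let $Y$ be
  the conditional probability of the $l$-th event given $\mathbf x$ and all
  $u(j,t)$ with $j\neq l+1$. The next event asks for the same condition with
  each of the three independent indices $u(l+1,t)$ in place of $u(l+1,1)$.
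  Therefore
  \begin{equation*}
    P_{l+1}=\mathbb EY^3\geq(\mathbb EY)^3=P_l^3,
  \end{equation*}
  and $P_m\geq\delta^{3^m}$. The probability that two of the $3m$ indices
  coincide is at most $3m/\lfloor n/m\rfloor$. By \eqref{eq:density} the $m$-th
  event occurs for some choice with distinct indices, and this choice is a box
  in $A$.
\end{proof}

It remains to apply the two lemmas to a suitable level set of the function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We normalise $\|f\|=1$, so that $\PAR_{IHN}(f)=M(f)^2$.

  {\bf (i) Choice of a level set:} For integers $j\geq0$ let $\delta_j$ be the
  density of the set where $|f|\geq2^{j-1}$. Splitting the values of $|f|$
  dyadically gives
  \begin{equation*}
    1=\|f\|^2\leq\frac14+\sum_{j=0}^\infty4^j\delta_j.
  \end{equation*}
  If $\delta_j<\frac148^{-j}$ for all $j$, the right-hand side would be at most
  $\frac34$. So we can fix a $j$ with $\delta_j\geq\frac148^{-j}$. Every complex
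  number $w$ satisfies $\re(\overline\omega w)\geq|w|/\sqrt2$ for some
  $\omega\in\Omega$. Consequently, there is an $\omega\in\Omega$ such that
  \begin{equation*}
    A=\bigl\{\mathbf x\in Q_n\bigm|
    \re\bigl(\overline\omega f(\mathbf x)\bigr)\geq2^{j-\frac32}\bigr\}
  \end{equation*}
  has density $\delta\geq2^{-(3j+4)}$.

  {\bf (ii) A box in the level set:} Let $m$ be the largest positive integer
  with
  \begin{equation}\label{eq:m}
    (3j+4)\,3^m\leq\frac12\log_2n,
  \end{equation}
  and let $m=0$ if there is none. We claim that
  \begin{equation}\label{eq:peak}
    M(f)^2\geq\frac{4^j}8\Bigl(\frac98\Bigr)^m.
  \end{equation}
  For $m=0$ this holds because $A$ is not empty and $M(f)\geq\max|f|$. For
  $m\geq1$, inequality \eqref{eq:m} gives $\delta^{3^m}\geq n^{-1/2}$ and
  $\sqrt n\geq2^{4\cdot3^m}>6m^2$. In particular $m\leq n$, and
  \begin{equation*}
    \frac{3m}{\lfloor n/m\rfloor}\leq\frac{6m^2}n<n^{-\frac12}\leq\delta^{3^m}.
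  \end{equation*}
  By Lemma~\ref{lem:box} the set $A$ contains a box of order $m$. The mean of
  $f$ over this box has modulus at least $2^{j-3/2}$, so Lemma~\ref{lem:mean}
  yields \eqref{eq:peak}.

  {\bf (iii) Elimination of the parameters:} In both cases \eqref{eq:m} fails
  for $m+1$. Thus
  \begin{equation*}
    3^m>\frac{\log_2n}{18j+24}\geq\frac{\log_2n}{24(j+1)}.
  \end{equation*}
  Using $9/8=3^\alpha$, $24^\alpha<\frac32$, and $(j+1)^\alpha\leq4^j$, we
  obtain from \eqref{eq:peak}
  \begin{equation*}
    M(f)^2\geq\frac{4^j}8\cdot\frac{(\log_2n)^\alpha}{\frac32\cdot4^j}
    =\frac1{12}(\log_2n)^\alpha.\qedhere
  \end{equation*}
\end{proof}

\begin{remark}\label{rem:gap}
  Theorem~\ref{thm:main} settles the question of boundedness, but not the order
  of growth, and it improves on the trivial bound only for very large $n$. An
  upper bound follows from the usual choice of random signs. Each of the $6^n$
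  spectral coefficients has the form $\sum_{\mathbf x}c_{\mathbf x}f(\mathbf x)$
  with $\sum_{\mathbf x}|c_{\mathbf x}|^2=1$. For independent uniform signs
  $f(\mathbf x)$, Hoeffding's inequality \cite{Ho63}, applied to the real and
  imaginary parts, shows that its modulus exceeds $t$ with probability at most
  $4e^{-t^2/4}$. For $t^2=8n+6$ we have $4\cdot6^ne^{-t^2/4}<1$. Therefore
  \begin{equation*}
    \frac1{12}(\log_2n)^\alpha\leq\min_f\PAR_{IHN}(f)\leq8n+6,
  \end{equation*}
  whether the minimum is taken over Boolean functions or over all non-zero
  complex functions. We do not know whether the minimum grows like a power of
  $n$, as it must for quadratic functions by \cite{DP05}.
\end{remark}

\begin{remark}
  Theorem~\ref{thm:main} applies to every set of kernels which contains $I$,
  $H$, and $N$, since enlarging $\cT$ can only increase the ratio. For a general
  set whose axes do not lie on a great circle, Lemma~\ref{lem:gelfand} provides
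  only some power $z^r$ of seminorm less than one, while the argument with boxes
  needs $r=1$. It remains open whether Theorem~\ref{thm:spanning} holds for all
  such sets without the assumption of constant modulus.
\end{remark}

\end{document}
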